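\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{assumption}[lemma]{ASSUMPTION}

\renewcommand{\a}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vx}{\ve_x}
\newcommand{\vy}{\ve_y}
\newcommand{\inv}{^{-1}}
\newcommand{\ov}{\overline}
\newcommand{\on}{\quad\text{ on }}
\newcommand{\und}{\quad\text{ and }\quad}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\renewcommand{\H}{\mathcal H}
\newcommand{\reald}{\mathbb R^d}
\DeclareMathOperator{\kap}{cap}
\DeclareMathOperator{\supp}{supp}

\title{Harnack inequalities from a Green function:\\ a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

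\begin{abstract}
Consider a balayage space $(X,\W)$ with $1\in\W$ and a Green function $G\approx g\circ\rho$, where $\rho$ is a metric and $g$ is decreasing, doubling and mildly decaying near~$0$. W.~Hansen and I.~Netuka derived scaling invariant Harnack inequalities from two further hypotheses: a lower bound for the capacity of balls and a comparison of jumps from nearby points.

We give a short proof of their theorem. It works at a single scale and rests on writing one reduced function as a Green potential. There is no estimate of Krylov--Safonov type and no iteration, and the hypothesis on capacities turns out to be superfluous.
\end{abstract}

\section{Setting and main result}

We work in the framework of Hansen and Netuka \cite{HN}. Thus $(X,\W)$ is a balayage space with $1\in\W$ (see \cite{BH,H-course}). The space $X$ is locally compact and has a countable base, and $\W$ is a convex cone of lower semicontinuous functions $X\to[0,\infty]$, which may be viewed as the excessive functions of a Hunt process. We write $\B^+(X)$ for the Borel functions $X\to[0,\infty]$, and $\K^+(U)$ for the continuous functions $X\to[0,\infty)$ with compact support in an open set $U$. Measures are positive Radon measures, and $\|\nu\|:=\nu(X)$.

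The \emph{reduced function} of $\vp\ge0$ is $R_\vp:=\inf\{v\in\W\colon v\ge\vp\}$. For an open set~$V$, the exit measures $\vx^{V^c}$ and the operator $H_Vf(x):=\int f\,d\vx^{V^c}$ are determined by
\begin{equation}\label{def-H}
 H_Vu=\inf\{v\in\W\colon v\ge u\text{ on }V^c\},\qquad u\in\W.
\end{equation}
In particular, $H_Vu\le u$ for $u\in\W$, and $H_V1\le1$. A function $p\in\W$ is a \emph{potential} if the functions $H_Vp$, $V$ open and relatively compact, are real and continuous on $V$ and have infimum $0$. Three basic facts on balayage spaces will be used.

\begin{itemize}
\item[(F1)] $H_V$ is a kernel, $\vx^{V^c}$ is carried by $V^c$, and $H_Vf=f$ on $V^c$. If $V\subset V'$, then $H_VH_{V'}=H_{V'}$ (see \cite[VI.2 and VI.9.1]{BH}).
\item[(F2)] If $V$ is relatively compact and $f\in\B^+(X)$ is bounded with compact support, then $H_Vf$ is continuous on $V$ (see \cite[III.2.8]{BH}).
\item[(F3)] If $\vp\in\K^+(X)$, then $R_\vp$ is a continuous real potential (see \cite[II.5]{BH}, or \cite[Corollary 1.2.2]{H-course} and \cite[Section 2]{HN-jensen}).
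\end{itemize}

Given an open set $W$, let $\tilde\H^+(W)$ consist of all $h\in\B^+(X)$ which are finite on~$W$ and satisfy
\begin{equation}\label{mv}
 H_Vh=h\qquad\text{for every open }V\subset\subset W.
\end{equation}
Those which are also continuous on $W$ are called \emph{harmonic on $W$}. They form the set $\H^+(W)$.

Two hypotheses will be made, both taken from \cite{HN}. The first provides a Green function $G\approx g\circ\rho$, where $\rho$ is a metric and $g$ is doubling and decaying on an interval $(0,R_0)$ (Assumption~\ref{green}). The second compares the exit measures of the balls $B(x,r):=\{y\in X\colon\rho(x,y)<r\}$, $0<r<R_1$, for nearby starting points (Assumption~\ref{jumps}). We shall prove the following.

\begin{theorem}\label{main}
Under Assumptions {\rm\ref{green}} and {\rm\ref{jumps}}:
\begin{itemize}
\item[\rm(1)] $\tilde\H^+(W)=\H^+(W)$ for all open sets $W$.
\item[\rm(2)] There are $\theta\in(0,1)$ and $K\in(1,\infty)$ such that
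\[
 \sup h(B(x_0,\theta R))\le K\inf h(B(x_0,\theta R))
\]
whenever $x_0\in X$, $0<R<R_0\wedge R_1$, the closure of $B(x_0,R)$ is compact, and $h\in\B^+(X)$ is harmonic on a neighborhood of this closure.
\end{itemize}
\end{theorem}

This is the main result of \cite{HN} (Theorems 1.1 and 6.1 there), with one hypothesis removed. In \cite{HN} it is also required that
\begin{equation}\label{cap}
 \kap B(x,r)\ge c_0\inv g(r)\inv,\qquad x\in X,\ 0<r<R_0,
\end{equation}
where $\kap U$ is the largest total mass, in the sense of a supremum, of a measure on $U$ whose Green potential is at most $1$.

The proof in \cite{HN} follows Bass and Levin \cite{BL}, and so does its later, more general version in \cite[Sections 3 and 4]{HN-general}. Hitting probabilities are bounded below by capacities, and level sets of $h$ are compared in small balls. This yields a sequence of points, with summable distances, along which a bounded harmonic function would grow geometrically. None of these steps occurs below. We split the mean value of $h$ over one exit measure into a far part and a near part. The far part is controlled by the hypothesis on jumps, and the near part by the total mass of one Riesz measure.

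Section 2 contains the hypothesis on $G$ and a bound for exit measures. The Riesz measure is constructed in Section 3, and Theorem~\ref{main} is proved, with explicit constants, in Section 4. The example in Section 5, which is not needed for the proof, shows that (\ref{cap}) does not follow from our hypotheses.

\section{Green function and exit measures}

Our first hypothesis is \cite[Assumption 2.1]{HN}.

\begin{assumption}\label{green}
A Borel function $G\colon X\times X\to(0,\infty]$, infinite on the diagonal, is given with these properties.
\begin{itemize}
\item[\rm(i)] Each $G(\cdot,z)$ is a potential and is harmonic on $X\setminus\{z\}$.
\item[\rm(ii)] Each potential has the form $G\nu:=\int G(\cdot,z)\,d\nu(z)$ with a measure $\nu$ on $X$.
\item[\rm(iii)] For a metric $\rho$ inducing the topology of $X$, a decreasing function $g\colon[0,\infty)\to(0,\infty]$, and constants $c\ge1$, $c_D>1$, $\a_0,\eta_0\in(0,1)$, $R_0\in(0,\infty]$,
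\begin{gather}
 c\inv g\circ\rho\le G\le c\,g\circ\rho,\label{Gg}\\
 g(r/2)\le c_Dg(r)\und g(r)\le\eta_0g(\a_0r)\qquad(0<r<R_0).\label{dd}
\end{gather}
\end{itemize}
\end{assumption}

By (\ref{dd}), $g(r)\to\infty$ as $r\to0$. Moreover, $g(r)<\infty$ for $r>0$. Indeed, (F3) and (ii) provide a real potential $G\nu\ne0$, and $g(r)\nu(B(x,r))\le c\,G\nu(x)$, where we may take $x\in\supp\nu$.

Averaging with an exit measure removes the singularity of $G$, wherever the pole may be.

\begin{lemma}\label{exit}
Let $x\in X$, $s>0$, $V:=B(x,s)$, and let $\nu$ be a measure on $X$.
\begin{itemize}
\item[\rm(a)] $H_VG\nu(x)\le c\,g(s/2)\|\nu\|$.
\item[\rm(b)] If $H_VG\nu(x)=G\nu(x)<\infty$, then $x\notin\supp\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q(z):=\int G(w,z)\,d\vx^{V^c}(w)$, so that $H_VG\nu(x)=\int q\,d\nu$. Since $G(\cdot,z)\in\W$, we have $q(z)\le G(x,z)$. Hence $q(z)\le cg(s/2)$ if $\rho(x,z)\ge s/2$. The same bound holds if $\rho(x,z)<s/2$, because then $G(\cdot,z)\le cg(s/2)$ on $V^c$. This proves (a).

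In the situation of (b), $G(x,\cdot)=q\le cg(s/2)$ holds $\nu$-almost everywhere. But $G(x,\cdot)\ge c\inv g(\rho(x,\cdot))>cg(s/2)$ on a neighborhood of $x$.
\end{proof}

\section{A crucial lemma}

For local operators, it is classical to derive Harnack inequalities by writing a reduced function of $h$ as a Green potential $G\nu$ (see, for example, \cite{GH}; compare also \cite[Remarks 2.2,6]{HN} for $h\in\W$). There $\nu$ lives on a sphere, far from the points to be compared. In the presence of jumps, $\nu$ may have mass arbitrarily close to these points. Thanks to Lemma~\ref{exit},(a), however, a bound for $\|\nu\|$ will be all we need, and the next lemma leads to such a bound.

The lemma may be regarded as a version of \cite[Lemma 3.1]{HN} with a continuous obstacle in place of an indicator function. The averaging of $p$ and $v$ in its proof is a known device from the theory of reduced functions and optimal stopping, associated with Mokobodzki and Maingueneau (see \cite{Ma,KQ}).

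\begin{lemma}\label{key}
Let $U\subset\subset W$ be open sets, $h\in\tilde\H^+(W)$, and $\vp\in\K^+(U)$ with $\vp\le h$. Then there is a measure $\nu$ on $\supp\vp$ such that $G\nu$ is real and
\begin{equation}\label{sandwich}
 \vp\le G\nu\le 2h+m,\qquad\text{where }m:=\sup G\nu(U^c)\quad(\sup\emptyset:=0).
\end{equation}
\end{lemma}

\begin{proof}
By (F3) and Assumption~\ref{green},(ii), the function $p:=R_\vp\ge\vp$ is real and continuous, and $p=G\nu$ for some measure $\nu$. Consider the compact set
\[
 F:=\{p\le2\vp\}\cap\supp\vp.
\]
We claim that
\begin{equation}\label{Hp}
 H_Vp=p\qquad\text{for every open set $V$ with }V\cap F=\emptyset.
\end{equation}
Let $v\in\W$ with $v\ge p$ on $V^c$. On $F$ we have $(p+v)/2\ge p\ge\vp$, and outside $F$ we have $(p+v)/2\ge p/2\ge\vp$. So $(p+v)/2\ge R_\vp=p$, that is, $v\ge p$ on $X$. In view of (\ref{def-H}), this proves (\ref{Hp}).

Applying (\ref{Hp}) to balls, we see from Lemma~\ref{exit},(b) that $\supp\nu\subset F$. Now take $V:=U\setminus F$. On $V^c=F\cup U^c$ we have $p\le2h+m$. Hence, by (\ref{Hp}) and (\ref{mv}),
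\[
 p=H_Vp\le2H_Vh+mH_V1\le2h+m.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Our second hypothesis is \cite[(1.6)]{HN}.

\begin{assumption}\label{jumps}
For some $R_1\in(0,\infty]$, $c_J>0$ and $\a\in(0,1)$,
\begin{equation}\label{J}
 \vx^{B(x,\a r)^c}\le c_J\,\vy^{B(x,r)^c}\on B(x,r)^c
\end{equation}
whenever $x\in X$, $0<r<R_1$ and $y\in B(x,\a r)$.
\end{assumption}

If $V\subset V'$, then $\vx^{V^c}\le\vx^{V'^c}$ on $V'^c$, by (F1). So (\ref{J}) persists when $\a$ is decreased. The same remark covers \cite[Assumption 5.1]{HN}, which has $B(y,r)$ in place of $B(x,r)$. Applied with $r/2$, that variant yields (\ref{J}) with $\a/2$, because then $B(y,r/2)\subset B(x,r)$.

By (\ref{dd}), we may therefore fix $\a\in(0,1/4)$ such that (\ref{J}) holds and
\begin{equation}\label{alpha}
 2c^2c_D^3\,g(r)\le g(\a r),\qquad0<r<R_0.
\end{equation}
Let $k$ be the least integer with $2^k\a\ge3$, and put
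\begin{equation}\label{K}
 K:=c_J+4c^2c_D^k.
\end{equation}
With these constants, Theorem~\ref{main} takes the following form.

\begin{theorem}\label{complete}
Let Assumptions {\rm\ref{green}} and {\rm\ref{jumps}} hold, let $W$ be open and $h\in\tilde\H^+(W)$.
\begin{itemize}
\item[\rm(1)] The function $h$ is continuous on $W$.
\item[\rm(2)] If $0<R<R_0\wedge R_1$ and $U:=B(x_0,R)\subset\subset W$, then
\[
 h(x)\le Kh(y)\qquad\text{for all }x,y\in B(x_0,\a^2R).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Choose bounded functions $f_n\in\B^+(X)$ with compact support such that $f_n\uparrow h$. For every open $D\subset\subset W$, we have $H_Df_n\uparrow H_Dh=h$. So $h$ is lower semicontinuous on $W$, by (F2).

We begin with (2). Fix $x,y\in B(x_0,\a^2R)$ and define
\[
 r:=2\a R,\qquad V:=B(x,\a r),\qquad A:=B(x,r).
\]
Then $y\in V$ and, since $\a<1/4$,
\begin{equation}\label{geom}
 A\subset B(y,3\a R)\cap B(x_0,5R/8).
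\end{equation}
By (\ref{mv}) and (\ref{J}),
\begin{equation}\label{split}
 h(x)=H_V(1_{A^c}h)(x)+H_V(1_Ah)(x)\le c_Jh(y)+H_V(1_Ah)(x).
\end{equation}

To estimate the last term, let $\vp\in\K^+(A)$, $\vp\le h$, and take $\nu$ and $m$ from Lemma~\ref{key}. The measure $\nu$ is carried by $A$. So (\ref{Gg}) and (\ref{geom}) give
\[
 c\inv g(3\a R)\|\nu\|\le G\nu(y)<\infty\und m\le c\,g(3R/8)\|\nu\|.
\]
By (\ref{alpha}) and doubling, $2c^2g(3R/8)\le c_D^{-3}g(3\a R/8)\le g(3\a R)$. Hence $m\le G\nu(y)/2$, and (\ref{sandwich}) shows that $G\nu(y)\le4h(y)$. Thus
\[
 g(3\a R)\|\nu\|\le4c\,h(y).
\]
Since $\vp\le G\nu$ and $g(\a r/2)=g(\a^2R)\le c_D^kg(3\a R)$, Lemma~\ref{exit},(a) now yields
\[
 H_V\vp(x)\le H_VG\nu(x)\le c\,c_D^kg(3\a R)\|\nu\|\le4c^2c_D^k\,h(y).
\]
Being lower semicontinuous, $1_Ah$ is the limit of an increasing sequence of such functions $\vp$. So $H_V(1_Ah)(x)\le4c^2c_D^kh(y)$, and (2) follows from (\ref{split}).

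We deduce (1) as in \cite[Section 6]{HN}. Given $x_0\in W$, choose $0<R<R_0\wedge R_1$ with $D:=B(x_0,2R)\subset\subset W$. By (F1), $h-H_Df_n=H_D(h-f_n)\in\tilde\H^+(D)$. Hence, by~(2),
\[
 0\le h-H_Df_n\le K\,(h-H_Df_n)(x_0)\on B(x_0,\a^2R).
\]
The right side tends to $0$. So, near $x_0$, the function $h$ is a uniform limit of the continuous functions $H_Df_n$.
\end{proof}

\begin{remarks}{\rm
1. Nothing is lost in the constants. Condition (\ref{alpha}) is \cite[(5.4)]{HN}, so the ball $B(x_0,\a^2R)$ is the one in \cite[Theorem 6.1]{HN}. The constant defined in \cite[(5.5)]{HN} is at least $(6\vee c_J)\cdot4c^2c_D^k$, and hence not smaller than (\ref{K}).

2. For a given ball, the proof of (2) uses (\ref{J}) only for the radius $r=2\a R$. From Assumption~\ref{green},(i) we needed only that $G(\cdot,z)\in\W$.

3. Our argument depends on the representation in Assumption~\ref{green},(ii). It does not replace the criterion in \cite[Section 3]{HN-general}, where only exit measures are given.
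}\end{remarks}

\section{An example where the capacity estimate fails}

Let $d\ge3$, $0<\beta<2$, and consider the geometric stable process on $\reald$, whose characteristic exponent is $\log(1+|\xi|^\beta)$. It is a transient subordinate Brownian motion. Its Green function has the form $g(|x-y|)$ with $g$ decreasing, and satisfies (i) and (ii) of Assumption~\ref{green} (see \cite[Remarks 2.2]{HN}). By \cite{SSV}, the function $g$ and the L\'evy density $n$ satisfy
\[
 g(r)\approx\frac1{r^d\log^2(1/r)}\quad(0<r<1/2)\und n(z)\approx\frac1{|z|^d(1+|z|)^\beta}.
\]
So (iii) holds with $R_0=1/2$. Further, $n(z)\le Cn(z+z')$ whenever $|z'|<|z|/2$, and this implies (\ref{J}) with $\a=1/4$, by \cite[Lemma 5.1]{HN-general}. Thus Theorem~\ref{main} applies.

On the other hand, let $\mu$ be a measure on $B(0,r)$ with $G\mu\le1$. Integrating $G\mu$ over $B(0,2r)$ we obtain
\[
 \|\mu\|\int_{B(0,r)}g(|z|)\,dz\le C'r^d,
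\]
where the integral is comparable to $1/\log(1/r)$. Therefore $g(r)\kap B(0,r)\to0$ as $r\to0$, and (\ref{cap}) fails.

For this process, scaling invariant Harnack inequalities are due to Kim and Mimica \cite{KM}. They pointed out that the Krylov--Safonov estimate is not uniform in the radius here, and worked instead with estimates for Green functions and Poisson kernels of balls.

\begin{thebibliography}{99}

\bibitem{BL}
R.\,F.~Bass and D.\,A.~Levin.
Harnack inequalities for jump processes.
{\em Potential Anal.}, 17:375--388, 2002.

\bibitem{BH}
J.~Bliedtner and W.~Hansen.
{\em Potential Theory -- An Analytic and Probabilistic Approach to Balayage}.
Universitext. Springer, Berlin, 1986.

\bibitem{GH}
A.~Grigor'yan and J.~Hu.
Heat kernels and Green functions on metric measure spaces.
{\em Canad. J. Math.}, 66:641--699, 2014.

\bibitem{H-course}
W.~Hansen.
{\em Three views on potential theory}.
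A course at Charles University (Prague), Spring 2008.

\bibitem{HN}
W.~Hansen and I.~Netuka.
Harnack inequalities for Hunt processes with Green function.
arXiv:1410.3067, 2014.

\bibitem{HN-general}
W.~Hansen and I.~Netuka.
Scaling invariant Harnack inequalities in a general setting.
arXiv:1604.01634, 2016.

\bibitem{HN-jensen}
W.~Hansen and I.~Netuka.
Reduced functions and Jensen measures.
arXiv:1611.01689, 2016.

\bibitem{KM}
P.~Kim and A.~Mimica.
Harnack inequalities for subordinate Brownian motions.
{\em Electron. J. Probab.}, 17(37):1--23, 2012.

\bibitem{KQ}
M.~Kobylanski and M.-C.~Quenez.
Optimal stopping time problem in a general framework.
{\em Electron. J. Probab.}, 17(72), 2012.

\bibitem{Ma}
M.\,A.~Maingueneau.
Temps d'arr\^et optimaux et th\'eorie g\'en\'erale.
In {\em S\'eminaire de Probabilit\'es XII}, Lecture Notes in Math. 649. Springer, Berlin, 1978.

\bibitem{SSV}
H.~\v Siki\'c, R.~Song, and Z.~Vondra\v cek.
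Potential theory of geometric stable processes.
{\em Probab. Theory Related Fields}, 135:547--575, 2006.

\end{thebibliography}

\end{document}
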